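# Stationarity, mixing and quasi maximum likelihood estimation for dynamic conditional correlation models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We develop the asymptotic theory of Engle's dynamic conditional correlation (DCC) model from assumptions on its coefficients and its noise. For correlation equations of any order, with scalar or matrix coefficients, we give a necessary and sufficient condition for strict stationarity. On the whole stationarity region the solution is unique in law and the standardized returns are exponentially β-mixing. We then prove that the joint and the two-step quasi maximum likelihood (QML) estimators are strongly consistent and asymptotically normal, with no moment assumption on the returns. Finally, we quantify the bias of correlation targeting and give a closed-form replacement that is consistent and asymptotically normal in the original model.

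## 1. Introduction

The DCC model of Engle (2002) is a standard tool for describing time-varying dependence between asset returns. In its basic form, the $d$-dimensional returns $y_t$ satisfy

$$y_{i,t}=\sigma_{i,t}\varepsilon_{i,t},\qquad \sigma_{i,t}^2=\omega_i+\alpha_iy_{i,t-1}^2+\beta_i\sigma_{i,t-1}^2,\qquad i=1,\dots,d, \tag{1.1}$$

where $\omega_i>0$ and $\alpha_i,\beta_i\ge0$. The conditional covariance matrix of $\varepsilon_t$ is obtained by rescaling

$$Q_t=(1-a-b)S+a\,\varepsilon_{t-1}\varepsilon_{t-1}^T+b\,Q_{t-1} \tag{1.2}$$

to unit diagonal. Here $S$ is a positive definite correlation matrix, $a,b\ge0$ and $a+b<1$. Do these restrictions define a unique ergodic process, and is its QML estimator consistent and asymptotically normal? To our knowledge both questions have been open since the model was introduced. The missing theory is one of the main objections to DCC raised by Caporin and McAleer (2013).

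Engle and Sheppard (2001) derived a limit distribution under high-level conditions that were not verified for the model. Aielli (2013) observed that the usual moment estimator of $S$ is inconsistent. He proposed a different model, cDCC, with a heuristic consistency argument. The closest probabilistic result is due to Fermanian and Malongo (2017), who gave sufficient conditions for a stationary solution to exist and proved uniqueness under further contraction conditions. Francq and Zakoïan (2016) treated the estimation of the volatility parameters, assuming ergodicity and a fractional moment. QML theory is also available for constant correlations (Ling and McAleer, 2003), for BEKK models (Comte and Lieberman, 2003) and for contractive causal processes (Bardet and Wintenberger, 2009). The obstacle in DCC is that $Q_t$ feeds back into $\varepsilon_t$ through a rescaling and a matrix square root, and no contraction property is known on the whole parameter region.

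We borrow our approach from Schlemm and Stelzer (2012), who studied sampled continuous-time ARMA processes. They work with a linear state space model whose innovations are dependent, and they require mixing only of the process that is fed into the filter. Exponential decay of the filter transfers limit theorems to the likelihood, and non-degeneracy is read off the Markov parameters. In the same spirit we regard (1.2) as a stable *linear* system with the dependent input $\varepsilon_t\varepsilon_t^T$.

In the first part of the paper we show that controllability of this system forces mixing, however strong the feedback (Theorem 2.3). The link between controllability and irreducibility is classical (Meyn and Tweedie, 2009, Chapter 7), and Boussama, Fuchs and Stelzer (2011) obtained mixing of BEKK models by algebraic geometry. Mixing in turn yields the fractional moment needed for estimation.

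In the second part we prove consistency and asymptotic normality (Theorems 3.1 and 3.2). For (1.2), the identifiability conditions hold as soon as $a>0$ (Corollary 4.2). We also analyse Engle's targeting estimator and repair it without changing the model (Theorems 4.3 and 4.4). Throughout, $d\ge2$ is fixed and the margins are GARCH(1,1). Uniqueness is meant in law; we do not claim that the solution is a function of the past noise.

**Outline of the paper.** Section 2 treats stationarity and mixing. Section 3 defines the estimators, states their asymptotic properties and proves them. Section 4 covers the parametrizations used in practice and correlation targeting.

**Notation.** We write $\mathbf 1_d$ for the identity matrix, $\preceq$ for the semidefinite order, $\circ$ for the entrywise product and $\varrho$ for the spectral radius. We put $\operatorname{cor}(Q)=\operatorname{diag}(Q)^{-1/2}Q\operatorname{diag}(Q)^{-1/2}$. A linear map on symmetric matrices is *positive* if it preserves positive semidefiniteness. Euclidean and operator norms are written $|\cdot|$, and $\|\mu-\nu\|=\sup_A|\mu(A)-\nu(A)|$. The symbol $\partial^k$ stands for any partial derivative of order $k$ in the parameter. The constants $c,C>0$ and $\rho\in(0,1)$ may vary between occurrences.

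## 2. Stationarity and mixing of DCC processes

### 2.1. Definition and state space representation

Let $(\eta_t)_{t\in\mathbb Z}$ be i.i.d. in $\mathbb R^d$. Let $R^{1/2}$ be any measurable choice of a square matrix with $R^{1/2}(R^{1/2})^T=R$.

**Definition 2.1.** A DCC model of order $p$ consists of (1.1) and the equations

$$\varepsilon_t=R_t^{1/2}\eta_t,\qquad R_t=\operatorname{cor}(Q_t), \tag{2.1a}$$

$$Q_t=\Omega+\sum_{j=1}^p\mathcal A_j(\varepsilon_{t-j}\varepsilon_{t-j}^T)+\sum_{j=1}^p\mathcal B_j(Q_{t-j}), \tag{2.1b}$$

where $\Omega$ is positive definite and the $\mathcal A_j,\mathcal B_j$ are positive linear maps. A *solution* is a process indexed by $\mathbb Z$, on some probability space, that satisfies these equations with $Q_t$ positive definite and with $\eta_t$ independent of $\mathcal F_{t-1}$. Here $\mathcal F_{t-1}$ is generated by $\eta_{s-1}$, $Q_s$ and, when (1.1) is included, $\sigma_{i,s}$, for $s\le t$.

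The maps $M\mapsto aM$ with $a\ge0$, $M\mapsto A\circ M$ with $A\succeq0$, and $M\mapsto AMA^T$ are all positive. Put $\mathcal B=\sum_j\mathcal B_j$. The *Markov parameters* of (2.1b) are the positive maps

$$\Psi_j=\mathcal A_j+\sum_{i=1}^{j-1}\mathcal B_i\Psi_{j-i},\qquad j\ge1,$$

where $\mathcal A_j=\mathcal B_j=0$ for $j>p$.

**Lemma 2.2.**

i) If (2.1) has a solution, then $\varrho(\mathcal B)<1$.

ii) Suppose $\varrho(\mathcal B)<1$ and put $W=\sum_{k\ge0}\mathcal B^k(\Omega)$. There are linear maps $F,G,H$, with $F$ acting on some $\mathbb R^N$ and $\varrho(F)<1$, such that $\Psi_j=HF^{j-1}G$ and the images of the maps $F^jG$, $j\ge0$, span $\mathbb R^N$. A strictly stationary pair $(\varepsilon,Q)$ with $\mathbb E|\varepsilon_t|^2<\infty$ satisfies (2.1b) if and only if

$$Q_t=W+HX_t,\qquad X_t=\sum_{j\ge1}F^{j-1}G(\varepsilon_{t-j}\varepsilon_{t-j}^T). \tag{2.2}$$

*Proof.* Suppose that $\mathcal B(M)\preceq\kappa M$ for some positive definite $M$ and some $\kappa<1$. If $-cM\preceq M_j\preceq cM$ for all $j$, then $-\kappa cM\preceq\sum_j\mathcal B_j(M_j)\preceq\kappa cM$. Hence $\varrho(\mathcal B)<1$, and all solutions of $M_t=\sum_j\mathcal B_j(M_{t-j})$ tend to zero.

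For i), put $M_k=0$ for $k\le0$ and $M_k=\Omega+\sum_j\mathcal B_j(M_{k-j})$ for $k\ge1$. By induction, $M_k$ increases and $M_k\preceq Q_t$ for all $k,t$. Its limit satisfies $\mathcal B(M)=M-\Omega$, so the preceding observation applies.

For ii), the observation applies with $M=W$. Stack $Q_t-W,\dots,Q_{t-p+1}-W$ and the matrices $\varepsilon_{t-j}\varepsilon_{t-j}^T$, $1\le j<p$. This turns (2.1b) into a first-order system $(F,G,H)$ with $F^j\to0$. Iteration gives (2.2), because the remainder tends to zero in probability by stationarity. The converse follows by substitution. Finally, restrict the system to the span of the images of the $F^jG$. ∎

### 2.2. Assumption on the noise and main result

**Assumption N.** We have $\mathbb E\eta_t=0$ and $\mathbb E\eta_t\eta_t^T=\mathbf 1_d$. The law of $\eta_t$ dominates a positive multiple of Lebesgue measure on some ball centred at the origin.

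This assumption is in force from now on. It holds for Gaussian and standardized Student noise, and it requires neither symmetry nor smoothness.

**Theorem 2.3 (Stationarity and mixing).**

i) Equations (2.1) have a strictly stationary solution if and only if $\varrho(\mathcal B)<1$. Its law is unique, and $(\eta_t,\varepsilon_t,Q_t)$ is exponentially β-mixing.

ii) Let $\varrho(\mathcal B)<1$ and $\gamma_i=\mathbb E\log(\alpha_i\varepsilon_{i,t}^2+\beta_i)$. The full model has a strictly stationary solution if and only if $\gamma_i<0$ for all $i$. This solution is unique in law and ergodic. For some $s>0$, all $\sigma_{i,t}$ and $|y_t|$ have finite moments of order $2s$.

The variable $\varepsilon_{i,t}^2$ is non-degenerate with mean one. By Jensen's inequality, $\gamma_i<0$ whenever $\alpha_i+\beta_i\le1$ and $\beta_i<1$. For spherical noise, $\varepsilon_{i,t}$ has the law of $\eta_{1,t}$, and $\gamma_i<0$ is the univariate condition of Nelson (1990).

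### 2.3. Proof of Theorem 2.3

The proof has four steps.

1. All small input sequences are possible, whatever the feedback (Lemma 2.4).
2. Such inputs can merge the paths from two initial states (Lemma 2.5).
3. Together with a drift inequality, this gives geometric ergodicity.
4. Geometric ergodicity gives the fractional moment (Lemma 2.6).

By Lemma 2.2 we may assume $\varrho(\mathcal B)<1$. Put $g(u)=G(uu^T)$. The closed set $\mathcal X=\{x:HF^jx\succeq0\text{ for all }j\ge0\}$ is invariant under $x\mapsto Fx+g(u)$. Therefore

$$X_{t+1}=FX_t+g(\varepsilon_t),\qquad \varepsilon_t=\operatorname{cor}(W+HX_t)^{1/2}\eta_t \tag{2.3}$$

defines a Markov chain on $\mathcal X$, with kernel $P$ say. By Lemma 2.2, stationary solutions of (2.1) correspond to stationary versions of this chain. Choose a norm with $|Fx|_*\le\rho_0|x|_*$ for some $\rho_0<1$. Since $|\varepsilon_t|^2\le d|\eta_t|^2$,

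$$|X_{t+1}|_*\le\rho_0|X_t|_*+C|\eta_t|^2. \tag{2.4}$$

**Lemma 2.4.** For every $M$ there are $c>0$ and a ball $B$ centred at the origin with the following property. If $X_0=x$ and $|x|_*\le M$, then for every $k$ the law of $(\varepsilon_0,\dots,\varepsilon_{k-1})$ dominates $c^k$ times Lebesgue measure on $B^k$.

*Proof.* As long as all previous inputs have norm at most one, $|X_t|_*\le M+C$. Then $\lambda_{\min}(R_t)\ge\lambda_{\min}(W)/|Q_t|$ is bounded below in terms of $M$. Also $\det R_t\le1$. By Assumption N and a change of variables, the conditional law of $\varepsilon_t$ dominates $c$ times Lebesgue measure on a fixed ball, which we take of radius at most one. Induction on $k$ finishes the proof. ∎

**Lemma 2.5.** For every $M$ and all sufficiently large $k$,

$$\sup_{|x|_*,|x'|_*\le M}\|P^k(x,\cdot)-P^k(x',\cdot)\|<1.$$

*Proof.* Let $U_t$ be i.i.d. and uniform on $B$. Let $\tilde P$ be the kernel of the system without feedback, $\tilde X_{t+1}=F\tilde X_t+g(U_t)$. Lemma 2.4 gives $P^k(x,\cdot)\ge c_k\tilde P^k(x,\cdot)$ for $|x|_*\le M$, with $c_k>0$. It thus suffices to bound the corresponding supremum for $\tilde P^k$ by $1/2$.

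Decompose $\mathbb R^N=E_0\oplus E_1$ into invariant subspaces, with $F$ nilpotent on $E_0$ and invertible on $E_1$. The projection $\Pi$ onto $E_1$ along $E_0$ commutes with $F$. The derivative of the polynomial map

$$(u_0,\dots,u_{m-1})\mapsto\sum_{j<m}F^j\Pi g(u_j)$$

has image $T=\sum_{j<m}F^j\Pi g'(u_j)\mathbb R^d$. Choose $m$ and the $u_j$ so that $\dim T$ is maximal.

Appending further points cannot enlarge $T$. Hence $T$ contains $F^j\Pi g'(u)u=2F^j\Pi G(uu^T)$ for all $u$ and all $j\ge m$. The matrices $uu^T$ span the symmetric matrices, so Lemma 2.2 ii) gives $T\supseteq F^mE_1=E_1$. The derivative is therefore surjective at one point, and hence almost everywhere. It follows that $\sum_{j<m}F^j\Pi g(U_j)$ has a density $f$ on $E_1$.

For $\ell\ge m$, the variable $\Pi\tilde X_\ell$ is the sum of $F^\ell\Pi x$, a variable with density $f$, and an independent variable whose law does not depend on $x$. Translation is continuous in $L^1$, and $F^\ell\to0$. So for large $\ell$ the laws of $\Pi\tilde X_\ell$ started from $x$ and $x'$ are within distance $1/2$, uniformly over $|x|_*,|x'|_*\le M$. This is trivial if $E_1=\{0\}$.

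Since $F^N$ vanishes on $E_0$, the state $\tilde X_{\ell+N}$ is a fixed function of $\Pi\tilde X_\ell$ and $N$ fresh inputs. The same bound therefore holds for its laws. ∎

*Proof of Theorem 2.3 i).* We use the weighted metric of Hairer and Mattingly (2011). By (2.4), $\mathbb E_x|X_k|_*\le\rho_0^k|x|_*+C_1$ for some $C_1>0$. Take $M=8C_1$. Choose $k$ so that $\rho_0^k\le1/2$ and the supremum in Lemma 2.5 is at most $1-c$, with $c\in(0,1]$. Put

$$\lambda=c/(4C_1),\qquad z=|x|_*+|x'|_*,\qquad \mathsf d(x,x')=1_{\{x\ne x'\}}(1+\lambda z).$$

Couple $P^k(x,\cdot)$ and $P^k(x',\cdot)$ maximally. The expected distance is at most $1+3\lambda z/4$ if $z\ge M$, and at most $1-c/2+\lambda z/2$ otherwise. In both cases it is at most $\rho\,\mathsf d(x,x')$ for a fixed $\rho<1$. Iterating gives

$$\|P^t(x,\cdot)-P^t(x',\cdot)\|\le C(1+z)\rho^t.$$

Integrate $x'$ against $P(x,\cdot)$. This shows that $P^t(x,\cdot)$ converges to an invariant law $\pi$, which does not depend on $x$, and that

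$$\|P^t(x,\cdot)-\pi\|\le C(1+|x|_*)\rho^t,\qquad \int|x|_*\,d\pi\le C_1. \tag{2.5}$$

Existence and uniqueness follow. From time $t$ on, the solution is a function of $X_t$ and fresh noise. Its β-mixing coefficient at lag $t$ is thus at most $\int\|P^{t-1}(x,\cdot)-\pi\|\,d\pi\le C\rho^t$. ∎

Fix $i$ and put $\chi_t=\alpha_i\varepsilon_{i,t}^2+\beta_i$. These variables are in general dependent, so the usual argument for a fractional moment does not apply.

**Lemma 2.6.** If $\gamma_i<0$, then $\mathbb E(\chi_0\cdots\chi_{n-1})^s\le C\rho^n$ for some $s\in(0,1/2]$.

*Proof.* Put $\zeta_t=\max(\log\chi_t,-M)$, with $M$ so large that $\gamma'=\mathbb E\zeta_t<0$. Let $Z_k=\sum_{t<k}\zeta_t$ and $v(x)=|x|_*^{1/2}$. We have $|\zeta_t|\le C+\log(1+|\eta_t|^2)$. Thus $x\mapsto\mathbb E_x\zeta_0$ is bounded, and $|Z_k|\le T_k$ for a function $T_k$ of the noise with $\mathbb Ee^{T_k}<\infty$.

The left side of the first inequality in (2.5) is at most one, so it is also bounded by the square root of the right side. Together with (2.4) this gives

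$$\mathbb E_xZ_k\le k\gamma'+C_2(1+v(x)),\qquad v(X_k)\le\rho_0^{k/2}v(x)+N_k.$$

Here $N_k$ is a square-integrable function of the noise with $\mathbb EN_k\le C_3$, and $C_2,C_3$ do not depend on $k$.

Put $A=4C_2$. Fix $k$ with $\rho_0^{k/2}\le1/8$ and $k\gamma'+C_2+2AC_3\le-2$. For small $s\le1/2$, uniformly in $x$,

$$\mathbb E_xe^{sZ_k}\le1+s\,\mathbb E_xZ_k+s,\qquad \mathbb Ee^{sT_k}\le2,\qquad \mathbb E[e^{sT_k}N_k]\le2C_3.$$

The first inequality uses $e^z\le1+z+z^2e^{|z|}$, and the other two use dominated convergence. With $w=1+sAv$ we obtain

$$\mathbb E_x[e^{sZ_k}w(X_k)]\le1-s+sAv(x)/2\le(1-s)w(x).$$

The Markov property gives $\mathbb Ee^{sZ_{kn}}\le(1-s)^n\int w\,d\pi$. Fewer than $k$ further factors change this bound only by a constant. ∎

*Proof of Theorem 2.3 ii).* Equation (1.1) reads $\sigma_{i,t}^2=\omega_i+\chi_{t-1}\sigma_{i,t-1}^2$. If $\gamma_i<0$, Lemma 2.6 shows that

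$$\sigma_{i,t}^2=\omega_i\Big(1+\sum_{k\ge1}\chi_{t-1}\cdots\chi_{t-k}\Big) \tag{2.6}$$

converges and has a finite moment of order $s$. By conditioning, so has $y_{i,t}^2$. Any stationary solution equals (2.6), since the remainder after $k$ iterations tends to zero in probability. Uniqueness and ergodicity now follow from i).

Conversely, any solution dominates the series (2.6), so $\sum_{j\le k}\log\chi_{t-j}\to-\infty$ almost surely. An integrable ergodic sequence whose partial sums tend to $-\infty$ has negative mean (Kesten, 1975). If $\log\chi_t$ is not integrable, then $\gamma_i=-\infty$. ∎

## 3. Quasi maximum likelihood estimation for DCC models

### 3.1. Preliminaries and definition of the estimators

The parameter is $\vartheta=(\xi,\varphi)\in\Theta=\Theta_1\times\Theta_2$. The vector $\xi$ collects the triples $(\omega_i,\alpha_i,\beta_i)$, and $\varphi$ parametrizes $(\Omega,\mathcal A_j,\mathcal B_j)$. For a sequence $u=(u_j)_{j\ge1}$ in $\mathbb R^d$, put

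$$\mathcal R_\varphi(u)=\operatorname{cor}\Big(W_\varphi+\sum_{j\ge1}\Psi_{\varphi,j}(u_ju_j^T)\Big).$$

The stationary filters are

$$\sigma_{i,t}^2(\xi)=\frac{\omega_i}{1-\beta_i}+\alpha_i\sum_{j\ge1}\beta_i^{j-1}y_{i,t-j}^2,\qquad D_t(\xi)=\operatorname{diag}(\sigma_{i,t}(\xi)),$$

$$\varepsilon_t(\xi)=D_t(\xi)^{-1}y_t,\qquad Q_t(\vartheta)=W_\varphi+\sum_{j\ge1}\Psi_{\varphi,j}\big(\varepsilon_{t-j}(\xi)\varepsilon_{t-j}(\xi)^T\big).$$

With $R_t(\vartheta)=\operatorname{cor}Q_t(\vartheta)$ and $V_t=D_tR_tD_t$, define

$$l_t(\vartheta)=\log\det V_t+y_t^TV_t^{-1}y_t,\qquad l_t^{\rm v}(\xi)=\sum_i\big(\log\sigma_{i,t}^2(\xi)+\varepsilon_{i,t}^2(\xi)\big).$$

Given $y_1,\dots,y_n$, the computable versions $\hat l_t$, $\hat l_t^{\rm v}$, $\hat\varepsilon_t$, $\hat Q_t$ come from running (1.1) and (2.1b) for $t\ge1$. Pre-sample returns and residuals are set to zero, and pre-sample variances and matrices $\hat Q_s\succeq0$ are fixed arbitrarily. Put $\widehat{\mathcal L}_n=n^{-1}\sum_{t=1}^n\hat l_t$. The *joint* and the *two-step* QML estimators are

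$$\hat\vartheta_n=\operatorname*{argmin}_{\Theta}\widehat{\mathcal L}_n\qquad\text{and}\qquad\tilde\vartheta_n=(\tilde\xi_n,\tilde\varphi_n),$$

where

$$\tilde\xi_n=\operatorname*{argmin}_{\Theta_1}\sum_{t=1}^n\hat l_t^{\rm v},\qquad \tilde\varphi_n=\operatorname*{argmin}_{\Theta_2}\widehat{\mathcal L}_n(\tilde\xi_n,\cdot).$$

### 3.2. Technical assumptions and main results

**Assumption E1.** The sets $\Theta_1\subset((0,\infty)\times[0,\infty)\times[0,1))^d$ and $\Theta_2\subset\mathbb R^r$ are compact.

**Assumption E2.** The coefficients of (2.1b) are continuous in $\varphi$. For each $\varphi\in\Theta_2$ they are as in Definition 2.1, and $\varrho(\mathcal B_\varphi)<1$.

**Assumption E3.** The data come from the stationary solution at $\vartheta_0=(\xi_0,\varphi_0)\in\Theta$, where $\gamma_i<0$ and $\alpha_{0,i}>0$ for all $i$.

The next condition concerns only the coefficients. If it fails, two parameter values have the same stationary likelihood.

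**Assumption E4.** For every $\varphi\ne\varphi_0$ there is a finitely supported $u$ with $\mathcal R_\varphi(u)\ne\mathcal R_{\varphi_0}(u)$.

**Theorem 3.1 (Consistency).** Under E1–E4, $\hat\vartheta_n\to\vartheta_0$ and $\tilde\xi_n\to\xi_0$ almost surely. If moreover $\xi_0$ is interior to $\Theta_1$ and $\mathbb E|\eta_t|^{2+\delta}<\infty$ for some $\delta>0$, then $\tilde\vartheta_n\to\vartheta_0$ almost surely.

Asymptotic normality requires three further conditions. The last is the infinitesimal form of E4.

**Assumption E5.** The point $\vartheta_0$ is interior to $\Theta$. The coefficients of (2.1b) are twice continuously differentiable on the interior of $\Theta_2$.

**Assumption E6.** $\mathbb E|\eta_t|^{4+\delta}<\infty$ for some $\delta>0$.

**Assumption E7.** For every non-zero $h\in\mathbb R^r$ there is a finitely supported $u$ such that the derivative of $\varphi\mapsto\mathcal R_\varphi(u)$ at $\varphi_0$ in direction $h$ is non-zero.

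**Theorem 3.2 (Asymptotic normality).** Assume E1–E7. Let $\vartheta_n$ be either $\hat\vartheta_n$, with $m_t=\nabla l_t$, or $\tilde\vartheta_n$, with $m_t=(\nabla_\xi l_t^{\rm v},\nabla_\varphi l_t)$. Then

$$I=\mathbb E\,m_t(\vartheta_0)m_t(\vartheta_0)^T\qquad\text{and}\qquad J=\mathbb E\,\nabla m_t(\vartheta_0)$$

are finite, $J$ is non-singular, and

$$\sqrt n(\vartheta_n-\vartheta_0)\xrightarrow{d}\mathcal N(0,J^{-1}IJ^{-T}).$$

The sample means of $\hat m_t(\vartheta_n)\hat m_t(\vartheta_n)^T$ and of $\nabla\hat m_t(\vartheta_n)$ converge in probability to $I$ and $J$.

In particular, the usual sandwich standard errors are valid, even when the returns have infinite variance.

### 3.3. Proof of Theorem 3.1 – Strong consistency

The steps are as follows.

1. The initial values are forgotten (Lemma 3.3).
2. The conditional covariance determines the parameter (Lemma 3.4).
3. Approximate minimizers of the likelihood are consistent (Lemma 3.5).
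4. The likelihood is dominated near $\xi_0$, which handles the two-step estimator (Lemma 3.6).

The stacked matrices $F_\varphi$ from the proof of Lemma 2.2, before restriction, are continuous in $\varphi$. Fix $\rho_1<1$ larger than all their spectral radii. Then

$$|\partial^kF_\varphi^j|+|\partial^k\Psi_{\varphi,j}|\le C\rho_1^j. \tag{3.1}$$

This holds on $\Theta_2$ for $k=0$. Under E5 it holds for $k\le2$ on compact subsets of the interior.

**Lemma 3.3.** Almost surely, $\sup_\Theta|\hat l_t-l_t|=O(\rho^t)$. The same holds for $l_t^{\rm v}$, $\varepsilon_t\varepsilon_t^T$ and $R_t$. Under E5 it also holds for their first two derivatives on compact subsets of the interior of $\Theta$.

*Proof.* The fractional moment and the Borel–Cantelli lemma give $|y_t|=O(\kappa^{|t|})$ almost surely for every $\kappa>1$. By (3.1), the quantities $\sigma_{i,t}^2$, $\varepsilon_t$, $Q_t$ and their derivatives are then $O(\kappa^t)$ for every $\kappa>1$, uniformly in $\vartheta$.

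The difference $\hat\sigma_{i,t}^2-\sigma_{i,t}^2=\beta_i^t(\hat\sigma_{i,0}^2-\sigma_{i,0}^2)$ and its derivatives are $O(\rho^t)$. The variances are bounded below, so the same is true of $\hat\varepsilon_t\hat\varepsilon_t^T-\varepsilon_t\varepsilon_t^T$. By (3.1) it is also true of $\hat Q_t-Q_t$. Finally, $l_t$, $l_t^{\rm v}$ and $R_t$ are smooth functions of $(y_t,\sigma_{i,t}^2,Q_t)$. Their derivatives are polynomially bounded on the convex set $\{\sigma_i^2\ge c,\ Q\succeq c\mathbf 1_d\}$, so the mean value theorem applies. ∎

**Lemma 3.4.** Under E1–E4, $V_t(\vartheta)=V_t(\vartheta_0)$ almost surely implies $\vartheta=\vartheta_0$. Equality of the diagonals alone implies $\xi=\xi_0$. If E5 and E7 also hold, no derivative of $V_t$ at $\vartheta_0$ in a non-zero direction vanishes almost surely, and the same is true of $D_t$ at $\xi_0$.

*Proof.* The variables $1$, $y_{i,t}^2$ and $\sigma_{i,t}^2$ are linearly independent. Indeed, $\varepsilon_{i,t}^2$ is non-degenerate given $\mathcal F_{t-1}$ by Assumption N, and $\sigma_{i,t}^2$ is non-degenerate because $\alpha_{0,i}>0$. Subtracting the two variance recursions, or differentiating one of them, now proves the assertions about $\xi$.

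It remains to treat $f=\mathcal R_\varphi-\mathcal R_{\varphi_0}$, or a directional derivative $f$ of $\mathcal R_\varphi$ at $\varphi_0$, given that $f(\varepsilon_{t-1},\varepsilon_{t-2},\dots)=0$ almost surely. By (3.1), $f$ is continuous for the norm $(\sum_j\rho_1^j|u_j|^2)^{1/2}$. It therefore vanishes on the support of the law of $(\varepsilon_{t-j})_{j\ge1}$.

Choose $M$ such that the event $\{|X_0|_*\le M,\ \sum_j\rho_1^j|\varepsilon_{-j}|^2\le M\}$ has positive probability. Let $u_1,\dots,u_k$ lie in the ball $B$ of Lemma 2.4. With positive probability, this event is followed by $\ell$ inputs arbitrarily near zero and then by $k$ inputs arbitrarily near $u_k,\dots,u_1$. As $\ell$ is arbitrary, $(u_1,\dots,u_k,0,\dots)$ belongs to the support.

Thus $f$ vanishes on $B^k$. It is real analytic in $(u_1,\dots,u_k)\in\mathbb R^{dk}$, so it vanishes on all finitely supported sequences. Now apply E4 or E7. ∎

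**Lemma 3.5.** Assume E1–E4. The function $\mathcal Q(\vartheta)=\mathbb El_t(\vartheta)\in(-\infty,\infty]$ is finite at $\vartheta_0$ and has its unique minimum there. Almost surely, every sequence with $\limsup\widehat{\mathcal L}_n(\vartheta_n)\le\mathcal Q(\vartheta_0)$ converges to $\vartheta_0$.

*Proof.* The suprema over $\Theta$ of $\sigma_{i,t}^2$ and $|Q_t|$ have fractional moments. Moreover, $1\ge\det R_t\ge(c/|Q_t|)^d$. Hence $\mathbb E\sup_\Theta|\log\det V_t|<\infty$. With $M_t=V_t(\vartheta)^{-1}V_t(\vartheta_0)$, conditioning on $\mathcal F_{t-1}$ gives

$$\mathcal Q(\vartheta)-\mathcal Q(\vartheta_0)=\mathbb E[\operatorname{tr}M_t-\log\det M_t-d]\ge0.$$

Equality forces $M_t=\mathbf 1_d$, and so $\vartheta=\vartheta_0$ by Lemma 3.4.

The rest is Wald's argument. By monotone convergence, each $\vartheta\ne\vartheta_0$ has a neighbourhood $U$ with $\mathbb E\inf_Ul_t>\mathcal Q(\vartheta_0)$. Finitely many such sets cover the complement of any open neighbourhood of $\vartheta_0$. Apply the ergodic theorem to each $\inf_Ul_t$, and use Lemma 3.3. ∎

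For a closed ball $U_1\subset\Theta_1$ centred at $\xi_0$, define the $\mathcal F_{t-1}$-measurable variables

$$\Lambda_t=1+\max_i\sup_{\xi\in U_1}\frac{\sigma_{i,t}^2(\xi_0)+|\nabla\sigma_{i,t}^2(\xi)|+|\nabla^2\sigma_{i,t}^2(\xi)|}{\sigma_{i,t}^2(\xi)},\qquad K_t=1+\sum_{j\ge1}\rho_1^j\Lambda_{t-j}^3|\eta_{t-j}|^2.$$

Direct differentiation and (3.1) show that, for $\xi\in U_1$ and $k\le2$,

$$|\partial^k\varepsilon_t(\xi)|\le C\Lambda_t^{k+1/2}|\eta_t|,\qquad|\partial^kQ_t(\vartheta)|\le CK_t. \tag{3.2}$$

The second bound holds wherever (3.1) does. With $z_t=\operatorname{diag}(Q_t)^{1/2}\varepsilon_t(\xi)$ and $Q_t=(q_{ik,t})$, we can write

$$l_t=\sum_i\log\sigma_{i,t}^2+\log\det Q_t-\sum_i\log q_{ii,t}+z_t^TQ_t^{-1}z_t. \tag{3.3}$$

**Lemma 3.6.** Let $\xi_0$ be interior and $\mathbb E|\eta_t|^\nu<\infty$ for some $\nu>2$. For every $q<\infty$, the ball $U_1$ can be chosen so that $\Lambda_t\in L^q$, $K_t\in L^{\nu/2}$ and $\mathbb E\sup_{U_1\times\Theta_2}|l_t|<\infty$.

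*Proof.* We use the inequality $x/(1+x)\le x^s$, $0<s\le1$, as in Francq and Zakoïan (2004). Near $\xi_0$ it gives

$$\beta_i^{j-1}y_{i,t-j}^2/\sigma_{i,t}^2(\xi)\le C\beta_i^{js}|y_{i,t-j}|^{2s}.$$

Let $\kappa$ and $\bar\beta$ be the maxima of $\beta_{0,i}/\beta_i$ and $\beta_i$ over $i$ and $U_1$. Then

$$\Lambda_t\le C+C\sum_{j\ge1}j^2(\kappa\bar\beta^s)^j|y_{t-j}|^{2s}.$$

By Theorem 2.3, choose $s$ with $\mathbb E|y_t|^{2sq}<\infty$. Then shrink $U_1$ until $\kappa\bar\beta^s<1$. This gives $\Lambda_t\in L^q$.

We may enlarge $q$. Since $\Lambda_t$ is independent of $\eta_t$, we get $K_t\in L^{\nu/2}$ once $q\ge3\nu/2$. The last term in (3.3) is at most $CK_t\Lambda_t|\eta_t|^2$, which is integrable for large $q$ by Hölder's inequality. The other terms add up to $\log\det V_t$, which was bounded in the proof of Lemma 3.5. ∎

*Proof of Theorem 3.1.* We have $\widehat{\mathcal L}_n(\hat\vartheta_n)\le\widehat{\mathcal L}_n(\vartheta_0)\to\mathcal Q(\vartheta_0)$, so Lemma 3.5 applies to $\hat\vartheta_n$. The same proof with $D_t^2$ in place of $V_t$ gives $\tilde\xi_n\to\xi_0$.

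Under the additional conditions, Lemmas 3.3 and 3.6 and the uniform ergodic theorem apply. They show that $\widehat{\mathcal L}_n\to\mathcal Q$ uniformly on $U_1\times\Theta_2$, and that $\mathcal Q$ is continuous there. Hence $\widehat{\mathcal L}_n(\tilde\vartheta_n)\le\widehat{\mathcal L}_n(\tilde\xi_n,\varphi_0)\to\mathcal Q(\vartheta_0)$, and Lemma 3.5 applies again. ∎

### 3.4. Proof of Theorem 3.2 – Asymptotic normality

We first dominate the Hessian, then study the score, and finally expand the first-order conditions. Inserting (3.2) directly into (3.3) would require more than six moments of the noise. We avoid this by using the positivity of $Q_t$, through the inequality of Glaeser (1963).

**Lemma 3.7.** Let $\varphi_1$ be interior to $\Theta_2$. On some ball around $(\xi_0,\varphi_1)$, the suprema of $|\partial^kl_t|$ and $|\partial^kl_t^{\rm v}|$, $k=1,2$, are integrable.

*Proof.* Take a closed ball of radius $2r_0$ around $(\xi_0,\varphi_1)$ on which (3.2) holds. For a unit vector $v$, the function $f=v^TQ_tv$ satisfies $c\le f\le CK_t$ and $|\nabla^2f|\le CK_t$ there. On the concentric ball of radius $r_0$, Taylor's formula gives

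$$0\le f-h|\nabla f|+CK_th^2/2,\qquad 0<h\le r_0.$$

The choice $h=r_0(f/(CK_t))^{1/2}$ yields $|\nabla f|\le C(K_tf)^{1/2}\le CK_t^{1/2}f$. Consequently

$$|Q_t^{-1/2}(\partial Q_t)Q_t^{-1/2}|\le CK_t^{1/2},\qquad|\partial q_{ii,t}|\le C(K_tq_{ii,t})^{1/2}, \tag{3.4}$$

where the roots of $Q_t$ are symmetric.

By (3.2), (3.4) and $Q_t\succeq c\mathbf 1_d$, the derivatives of order $k=1,2$ of $Q_t^{-1}$, $\log\det Q_t$ and $\log q_{ii,t}$ are at most $CK_t^{k/2}$. Similarly, $|\partial^kz_t|\le C\Lambda_t^{5/2}K_t^{(k+1)/2}|\eta_t|$ for $k\le2$. Leibniz's rule in (3.3) gives

$$|\partial^kl_t|\le C\Lambda_t^5K_t^2(1+|\eta_t|^2),\qquad k=1,2.$$

The same bound holds for $l_t^{\rm v}$. It is integrable, because $K_t\in L^{2+\delta/2}$, the order $q$ in Lemma 3.6 is arbitrary, and $\eta_t$ is independent of $(\Lambda_t,K_t)$. ∎

**Lemma 3.8.** For both choices of $m_t$, the variables $m_t(\vartheta_0)$ are square-integrable martingale differences, and $J$ is non-singular. The matrix $\mathbb E\nabla^2l_t(\vartheta_0)$ is positive definite.

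*Proof.* Evaluate everything at $\vartheta_0$. Put $L_t=D_tR_t^{1/2}$ and $\Gamma_{t,k}=L_t^{-1}(\partial_kV_t)L_t^{-T}$, where $\partial_k$ is the derivative in the $k$th coordinate. Since $y_t=L_t\eta_t$, differentiation gives

$$\partial_kl_t=\operatorname{tr}[\Gamma_{t,k}(\mathbf 1_d-\eta_t\eta_t^T)],\qquad\mathbb E[\partial_k\partial_jl_t\mid\mathcal F_{t-1}]=\operatorname{tr}(\Gamma_{t,k}\Gamma_{t,j}).$$

The norm of $\Gamma_{t,k}$ is the same for every factor $L_t$ of $V_t$. Use the factor $\bar D_tQ_t^{1/2}$, where $\bar D_t=D_t\operatorname{diag}(Q_t)^{-1/2}$. Then (3.2) and (3.4) give

$$|\Gamma_{t,k}|\le|Q_t^{-1/2}(\partial_kQ_t)Q_t^{-1/2}|+2|Q_t^{-1/2}|\,|\bar D_t^{-1}\partial_k\bar D_t|\,|Q_t^{1/2}|\le C\Lambda_tK_t.$$

The right side lies in $L^2$ and is independent of $\eta_t$. Thus $\nabla l_t$ is a square-integrable martingale difference. So is

$$\nabla l_t^{\rm v}=\sum_i(1-\varepsilon_{i,t}^2)\nabla\log\sigma_{i,t}^2.$$

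For $h\ne0$, Lemma 3.4 gives

$$h^T(\mathbb E\nabla^2l_t)h=\mathbb E\operatorname{tr}\Big[\Big(\sum_kh_k\Gamma_{t,k}\Big)^2\Big]>0.$$

Likewise $\mathbb E\nabla^2l_t^{\rm v}=\sum_i\mathbb E[\nabla\log\sigma_{i,t}^2(\nabla\log\sigma_{i,t}^2)^T]$ is positive definite. In the two-step case, $J$ is block triangular with diagonal blocks $\mathbb E\nabla^2l_t^{\rm v}$ and $\mathbb E\nabla_\varphi^2l_t$. ∎

*Proof of Theorem 3.2.* By consistency, $\sum_{t\le n}\hat m_t(\vartheta_n)=0$ for large $n$. Lemma 3.3 and the mean value theorem give

$$0=n^{-1/2}\sum_{t=1}^nm_t(\vartheta_0)+J_n\sqrt n(\vartheta_n-\vartheta_0)+o(1). \tag{3.5}$$

Here $J_n$ is the average of $n^{-1}\sum_t\nabla m_t$ along the segment from $\vartheta_0$ to $\vartheta_n$. Lemma 3.7 and the uniform ergodic theorem show that $J_n\to J$. By Lemma 3.8 and the central limit theorem for ergodic square-integrable martingale differences (Billingsley, 1961), the first term converges in law to $\mathcal N(0,I)$. This proves the limit law. The same uniform convergence proves the assertion on estimating $J$.

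For $I$, let $B_t$ be the integrable supremum of $|\nabla m_t|$ near $\vartheta_0$. Then

$$\frac1n\sum_t|m_t(\vartheta_n)-m_t(\vartheta_0)|^2\le n|\vartheta_n-\vartheta_0|^2\cdot\frac{\max_{t\le n}B_t}{n}\cdot\frac1n\sum_tB_t.$$

The middle factor tends to zero, and the other two are bounded in probability. The Cauchy–Schwarz inequality, Lemma 3.3 and the ergodic theorem complete the proof. ∎

## 4. Practical applicability

### 4.1. Engle's parametrizations

Let $\iota$ be the vector of ones. Engle (2002) also proposed the recursion

$$Q_t=S\circ(\iota\iota^T-A-B)+A\circ\varepsilon_{t-1}\varepsilon_{t-1}^T+B\circ Q_{t-1}, \tag{4.1}$$

where $S$ is a correlation matrix, $A,B\succeq0$, and the intercept is positive definite. It reduces to (1.2) for $A=a\iota\iota^T$ and $B=b\iota\iota^T$. The conditions give $a_{ii}+b_{ii}<1$, and hence $|b_{ik}|<1$ and $a_{ik}+b_{ik}<1$ for all $i,k$. In particular $\varrho(\mathcal B)<1$.

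**Proposition 4.1.** Let $\varphi\mapsto(S,A,B)$ be injective, with injective derivative at $\varphi_0$. If no entry of $A_{\varphi_0}$ is zero, then E4 and E7 hold.

*Proof.* We recover $(S,A,B)$ from $\mathcal R_\varphi$. Fix $i\ne k$. Take $u_j=x_je_i+x_j'e_k$ for $j=1,2$, and $u_j=0$ otherwise. The $(i,k)$ entry of $\mathcal R_\varphi(u)$ is

$$\frac{w_{ik}+a_{ik}x_1x_1'+a_{ik}b_{ik}x_2x_2'}{\sqrt{q_i(x)q_k(x')}},$$

where

$$q_i(x)=w_{ii}+a_{ii}x_1^2+a_{ii}b_{ii}x_2^2,\qquad w_{ik}=s_{ik}\frac{1-a_{ik}-b_{ik}}{1-b_{ik}}.$$

At $x'=(1,0)$, its odd part in $x_1$ is $o(x)=a_{ik}x_1/\sqrt{q_i(x)q_k(x')}$. In particular, $\mathcal R_\varphi$ reveals whether $a_{ik}\ne0$.

If so, $(x_1/o(x))^2$ is a constant multiple of $q_i(x)$. Its values at $(1,0)$, $(2,0)$ and $(1,1)$ determine $b_{ii}$ and

$$w_{ii}/a_{ii}=1/a_{ii}-1/(1-b_{ii}).$$

They therefore determine $a_{ii}$ and $q_i$, and symmetrically we obtain $q_k$. The numerator is now known, and it determines $a_{ik}$, $b_{ik}$ and $s_{ik}$.

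This proves E4. Near $\varphi_0$, the procedure expresses $(S,A,B)$ as a smooth function of finitely many values of $\mathcal R_\varphi$. The chain rule then proves E7. ∎

**Corollary 4.2.** Consider (1.1)–(1.2) under Assumption N. For all $a,b\ge0$ with $a+b<1$, the correlation equations have a stationary solution, which is unique in law and exponentially β-mixing.

Let $\varphi$ consist of $(a,b)$ and the subdiagonal entries of $S$. Assume E1, E3 and $a_0>0$. Then the joint QML estimator is strongly consistent. If $\vartheta_0$ is interior and E6 holds, both QML estimators are strongly consistent and satisfy the conclusions of Theorem 3.2.

The condition $a_0>0$ cannot be dropped, because $b$ is not identifiable when $a=0$.

### 4.2. Correlation targeting

We keep the scalar model and all the assumptions of Corollary 4.2. Write $\tau=(a,b)$ and $\Theta_2=\mathcal S\times\mathcal T$, where $\mathcal S$ is a compact convex set of positive definite correlation matrices. Estimates of $S$ are projected onto $\mathcal S$ when necessary.

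To avoid optimizing over $S$, Engle's estimator $\bar\vartheta_n=(\tilde\xi_n,\bar S_n,\bar\tau_n)$ uses

$$\bar S_n=\operatorname{cor}\Big(\frac1n\sum_t\hat\varepsilon_t(\tilde\xi_n)\hat\varepsilon_t(\tilde\xi_n)^T\Big),\qquad\bar\tau_n=\operatorname*{argmin}_{\mathcal T}\widehat{\mathcal L}_n(\tilde\xi_n,\bar S_n,\cdot).$$

Its estimating functions are not martingale differences. We handle them by the truncation and mixing argument of Schlemm and Stelzer (2012), which extends that of Francq and Zakoïan (1998).

**Theorem 4.3 (Engle's estimator).** Suppose that $S^*=\mathbb ER_t$ is interior to $\mathcal S$.

i) $\bar S_n\to S^*$ almost surely, and $\sqrt n(\bar S_n-S^*)$ has a centred normal limit.

ii) Suppose also that $\mathcal Q(\xi_0,S^*,\cdot)$ has a unique minimizer $\tau^*$, which is interior and has non-singular Hessian. Then $\bar\vartheta_n\to\vartheta^*=(\xi_0,S^*,\tau^*)$ almost surely, and $\sqrt n(\bar\vartheta_n-\vartheta^*)$ has a centred normal limit.

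iii) For spherical noise, as the true value $a$ tends to zero with $S$ and $b$ fixed,

$$s_{ik}^*-s_{ik}=-\frac{\mathbb E\eta_{1,t}^4}{6}\,\frac{a^2}{1-b^2}\,s_{ik}(1-s_{ik}^2)+o(a^2).$$

The condition in ii) is the usual one for a misspecified likelihood, and we do not verify it in general. Part iii) quantifies the inconsistency noted by Aielli (2013).

*Proof.* The almost sure limits follow from (3.2), Lemmas 3.3 and 3.6, and the uniform ergodic theorem. Expand the three steps successively as in (3.5), using Lemma 3.7. This reduces ii) to a central limit theorem for the centred sequence

$$f_t=\big(\nabla l_t^{\rm v}(\xi_0),\ \varepsilon_t\varepsilon_t^T-S^*,\ \nabla_\tau l_t(\vartheta^*)\big).$$

Part i) needs only the first two blocks.

*Moments.* The first two blocks have a finite moment of some order above two. For the third, consider the series $\sum_ja(j-1)b^{j-2}\varepsilon_{t-j}\varepsilon_{t-j}^T$ in $\partial_bQ_t$. Its terms with $j\le j_0$ sum to at most $(j_0/b)Q_t$. Since $b<\rho_1$, the remaining terms are bounded by a constant if $j_0=C(1+\log K_t)$. All other contributions to $\partial_\tau Q_t$ lie between $-CQ_t$ and $CQ_t$. Hence $\pm\partial_\tau Q_t\preceq C(1+\log K_t)Q_t$, and (3.3) gives

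$$|\nabla_\tau l_t(\vartheta^*)|\le C(1+\log K_t)K_t(1+|\eta_t|^2).$$

So $f_t\in L^{2+\delta'}$ for some $\delta'>0$.

*Truncation.* Let $f_t^{(m)}$ be obtained by setting $\varepsilon_{t-j}=0$ for $j>m$ throughout, including in (2.6). For $j\le m$, this changes $\sigma_{i,t-j}^2$ by at most $\sigma_{i,t-m}^2\chi_{t-m}\cdots\chi_{t-j-1}$. Note also that

$$\nabla_{(\omega_i,\alpha_i,\beta_i)}\sigma_{i,t}^2=\sum_{j\ge1}\beta_i^{j-1}(1,y_{i,t-j}^2,\sigma_{i,t-j}^2).$$

By Lemma 2.6, (3.1) and Hölder's inequality, the changes in $\sigma_{i,t}^2$, $\nabla\sigma_{i,t}^2$, $Q_t$ and $\partial_\tau Q_t$ have a fractional moment bounded by $C\rho^m$. The variable $f_t$ is a function of these quantities and of $\varepsilon_t$, with polynomially bounded derivatives. All its arguments have fractional moments bounded uniformly in $m$. Therefore $\mathbb E|f_t-f_t^{(m)}|^s\le C\rho^m$ for some $s\in(0,1)$.

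Clip each coordinate of $f_t^{(m)}$ at $\pm M$, with $M=\rho^{-m/4}$. The squared $L^2$ distance of the result from $f_t$ is at most $CM^{-\delta'}+CM^{2-s}\rho^m$. Hence

$$\|f_t-\mathbb E[f_t\mid\varepsilon_{t-m},\dots,\varepsilon_t]\|_{L^2}$$

decays exponentially in $m$. A centred $L^{2+\delta'}$ functional of an exponentially strongly mixing sequence satisfies the central limit theorem when these errors are summable (Ibragimov and Linnik, 1971, Theorem 18.6.2). Theorem 2.3 and the Cramér–Wold device prove i) and ii).

*Bias.* Put $\Delta_t=Q_t-S=a\sum_jb^{j-1}(\varepsilon_{t-j}\varepsilon_{t-j}^T-S)$. This is $O(a)$ in $L^{2+\delta/2}$, and $|R_t-S|\le C|\Delta_t|$. Replacing $S$ by $R_{t-j}$ in the series thus changes it by $O(a^2)$ in $L^2$, and turns the summands into martingale differences. It follows that the second moments of $\Delta_t$ are $a^2/(1-b^2)$ times the covariances of $xx^T$, up to $o(a^2)$, where $x=S^{1/2}\eta_t$.

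Write $s=s_{ik}$ and $\kappa=\mathbb E\eta_{1,t}^4/3$. Sphericity gives

$$\operatorname{Var}x_i^2=3\kappa-1,\qquad\operatorname{Cov}(x_ix_k,x_i^2)=(3\kappa-1)s,\qquad\operatorname{Cov}(x_i^2,x_k^2)=\kappa(1+2s^2)-1.$$

Since $\operatorname{cor}$ is bounded, the following expansion holds with an error $O(|\Delta|^{2+\min(1,\delta/2)})$:

$$R_{ik}\approx s+\Delta_{ik}-\tfrac12(s+\Delta_{ik})(\Delta_{ii}+\Delta_{kk})+\tfrac s8\big(3\Delta_{ii}^2+3\Delta_{kk}^2+2\Delta_{ii}\Delta_{kk}\big).$$

Now $\mathbb E\Delta_{ii}=0$ and $\mathbb E\Delta_{ik}=a(s_{ik}^*-s)/(1-b)$. Taking expectations gives

$$\Big(1-\frac a{1-b}\Big)(s_{ik}^*-s)=-\frac{\kappa\,s(1-s^2)}2\,\frac{a^2}{1-b^2}+o(a^2).\qquad∎$$

The bias can be removed while keeping a two-dimensional optimization. We match the residual products to the *fitted* correlations, by solving

$$\sum_t\big(\hat\varepsilon_t\hat\varepsilon_t^T-\hat R_t\big)_{ik}=0,\qquad i>k, \tag{4.2}$$

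for $S$ at $\xi=\tilde\xi_n$. The diagonal of $\hat Q_t$ does not depend on $S$, so each equation is affine in the single unknown $s_{ik}$.

Let $\hat P_t=(\hat p_{ik,t})$ be the filter $\hat Q_t$ computed with $S=\mathbf 1_d$, and put $c_t=(1-a-b)(1-b^t)/(1-b)$. Then $\hat Q_t=\hat P_t+c_t(S-\mathbf 1_d)$, and the solution of (4.2) is

$$\check s_{ik}(\tau)=\frac{\sum_t\big[\hat\varepsilon_{i,t}\hat\varepsilon_{k,t}-\operatorname{cor}(\hat P_t)_{ik}\big]}{\sum_tc_t(\hat p_{ii,t}\hat p_{kk,t})^{-1/2}}.$$

Let $\check\tau_n$ minimize $\widehat{\mathcal L}_n(\tilde\xi_n,\check S_n(\tau),\tau)$ over $\mathcal T$, and put $\check\vartheta_n=(\tilde\xi_n,\check S_n(\check\tau_n),\check\tau_n)$.

To state the limit, let $e_t(\vartheta)$ be the vector of subdiagonal entries of $\varepsilon_t(\xi)\varepsilon_t(\xi)^T-R_t(\vartheta)$. Partition $\mathbb E\nabla_\varphi e_t(\vartheta_0)=(M_S,M_\tau)$. The matrix $M_S$ is diagonal with negative diagonal entries, so we may define

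$$T=\begin{pmatrix}-M_S^{-1}M_\tau\\ \mathbf 1_2\end{pmatrix}.$$

**Theorem 4.4 (Corrected targeting).** The estimator $\check\vartheta_n$ is strongly consistent, and

$$\sqrt n(\check\vartheta_n-\vartheta_0)\xrightarrow{d}\mathcal N(0,J^{-1}IJ^{-T}),$$

where $I$ and $J$ are defined as in Theorem 3.2 with $m_t=(\nabla_\xi l_t^{\rm v},\,e_t,\,T^T\nabla_\varphi l_t)$.

*Proof.* The variables $e_t(\vartheta_0)$ are square-integrable martingale differences. By (3.2), $e_t$ and $\nabla e_t$ have integrable suprema near $\vartheta_0$. Their sample means therefore converge uniformly there, and by Lemma 3.3 so do those of their computable versions. Since (4.2) is affine in $S$, with limiting slope $M_S$ at $\vartheta_0$, we have $\check S_n(\tau_n)\to S_0$ whenever $\tau_n\to\tau_0$. The projection onto $\mathcal S$ is then eventually inactive.

In particular,

$$\widehat{\mathcal L}_n(\check\vartheta_n)\le\widehat{\mathcal L}_n(\tilde\xi_n,\check S_n(\tau_0),\tau_0)\to\mathcal Q(\vartheta_0),$$

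and Lemma 3.5 gives consistency.

For large $n$, the estimator solves $\sum_t\nabla_\xi\hat l_t^{\rm v}=0$, equation (4.2), and $T_n^T\sum_t\nabla_\varphi\hat l_t=0$. Here $T_n$ is the derivative of $\tau\mapsto(\check S_n(\tau),\tau)$ at $\check\tau_n$. Implicit differentiation of (4.2) shows that $T_n\to T$. Expand the three sums around $\vartheta_0$, holding $T_n$ fixed. This gives (3.5) with $J_n\to J$ and a remainder that tends to zero in probability.

It remains to check that $J$ is non-singular. Suppose $J(h_\xi,h_\varphi)=0$. The first block row gives $h_\xi=0$. The second then gives $h_\varphi=Tv$ for some $v\in\mathbb R^2$. The third gives $T^T(\mathbb E\nabla_\varphi^2l_t)Tv=0$, so $v=0$ by Lemma 3.8. The martingale central limit theorem completes the proof. ∎
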